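\documentclass{amsart}

\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{corollary}[defn]{Corollary}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\algo}{\mathcal{A}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Asymptotic optimality of Serial Dictatorship]{Asymptotic optimality of Serial Dictatorship among strategyproof assignment algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When agents are sincere, the Boston algorithms give more of them their first choice than Serial Dictatorship does. We ask how much of this advantage a better strategyproof mechanism could recover, and show that for large schools the answer is asymptotically none. Take $m$ schools with arbitrary capacities, and iid multinomial logit preferences. If Serial Dictatorship denies $L$ agents their first choice in expectation, then every strategyproof mechanism denies it to at least $L-7\sqrt{mL}$ agents. The error term has the best possible order. For uniform preferences the result extends to all convex scoring rules, Borda included. This determines the price of strategyproofness: with many large identical schools, the best strategyproof mechanism denies $\sqrt2$ times as many first choices as Boston. For housing allocation we obtain bounds only. There the best strategyproof share of first choices lies between $0.5$ and $0.615$, against $0.632$ for Boston.
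\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

A school district that wants families to report their preferences honestly must use a strategyproof mechanism, and this costs welfare. Pritchard and Wilson \cite{PW} quantified the cost for particular algorithms. In housing allocation with uniformly random preferences, the Boston algorithms give a fraction $1-e^{-1}$ of sincere agents their first choice, whereas Serial Dictatorship (SD) gives it to half of them. They single out the tradeoff between incentives and welfare, and the analysis of general school choice, as needing further study.

A comparison of particular algorithms cannot tell us whether the shortfall is due to SD or to strategyproofness itself. For that we need a bound valid for every strategyproof mechanism. Earlier average-case comparisons treat lottery rules within Deferred Acceptance \cite{AAN,Arn,AN}, or assume some form of efficiency \cite{Bade,LP}. Efficiency is not a harmless assumption here, because an inefficient strategyproof mechanism can have higher expected welfare than SD (see Section~\ref{ss:sharp}).

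\subsection{Our contribution}
\label{ss:contrib}

We show that in school choice SD is asymptotically optimal among all strategyproof mechanisms. The competing mechanism may be randomized, inefficient, asymmetric or bossy, and may be tailored to the preference distribution.

The main result, Theorem~\ref{thm:main}, is an inequality valid in every finite market. It covers first choices under multinomial logit preferences, and all convex scoring rules under uniform preferences. It identifies the leading term of the optimal welfare loss even when that loss is $o(n)$ and is caused entirely by random fluctuations in demand. This is the situation in the standard model of identical schools, where we find the exact asymptotic ratio between the optimal strategyproof loss and that of Boston (Corollary~\ref{cor:price}). To our knowledge this ratio was not previously known.

The proof assigns prices to the schools. Section~\ref{s:prelim} constructs the prices, and contains the key technical step, Lemma~\ref{lem:prices}. Section~\ref{s:lower} uses them to bound the loss of any strategyproof mechanism from below, and Section~\ref{s:SD} shows that SD nearly meets the bound. We draw the consequences for welfare in Section~\ref{s:welfare}. The main theorem says nothing when schools are very small, so Section~\ref{s:small} gives separate bounds for fixed capacities, including housing allocation. Section~\ref{s:conclude} discusses related work and what remains open.

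\section{Preliminaries}
\label{s:prelim}

\subsection{The mechanisms}

There are $n$ agents and $m\geq2$ schools. School $j$ has $q_j\geq1$ seats, and $\sum_j q_j\geq n$. The market is \emph{balanced} if $\sum_j q_j=n$. Housing allocation is the balanced case with all $q_j=1$.

Each agent has a strict order on the schools. A \emph{top set} of an order consists of its $k$ best schools, for some $0\leq k\leq m$. A \emph{mechanism} maps each profile of orders to a nonnegative matrix $(x_{ij})$ with row sums $1$ and with $j$th column sum at most $q_j$. Here $x_{ij}$ is the probability that agent $i$ receives school $j$. By the Birkhoff--von Neumann theorem, every such matrix arises from a lottery over feasible assignments.

\begin{defn}
A mechanism is \emph{strategyproof} if, whatever the others report, a truthful report maximizes an agent's probability of receiving a school in $S$, for every top set $S$ of his true order. It is \emph{Bayesian strategyproof} if this holds after averaging over the truthful reports of the others.
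\end{defn}

These are the usual notions of dominant-strategy and ordinal Bayesian incentive compatibility. Deferred Acceptance and Top Trading Cycles are strategyproof for any priorities chosen independently of the reports \cite{AS}.

In SD the agents are ordered, and each in turn takes his favourite school among those that are \emph{open}, meaning not yet full. The order may be fixed or random; as preferences will be iid, this does not affect expected welfare. SD with a random order is what Deferred Acceptance becomes when all priorities come from a single lottery.

Of the naive and adaptive Boston algorithms we need only their common first round. In it, each school permanently accepts as many as it can of the agents who rank it first.

\subsection{Preferences and welfare}

School $j$ has a \emph{popularity} $p_j>0$, with $\sum_j p_j=1$, and we write $p(S)=\sum_{j\in S}p_j$. Independently of the others, each agent builds his order from the top, drawing each school with probability proportional to its popularity among those not yet drawn. This is the multinomial logit, or Luce, model \cite{Luce}. His favourite in a fixed set $O$ is then $j$ with probability $p_j/p(O)$. The case $p_j=1/m$ is Impartial Culture (IC).

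A \emph{scoring rule} gives utility $\sigma(k)$ to an agent who receives his $k$th choice. We write $d_k=\sigma(k)-\sigma(k+1)\geq0$, and scale so that $d_1=1$. Put $\Delta=\sigma(1)-\sigma(m)\geq1$. The rule is \emph{convex} if $d_1\geq d_2\geq\cdots\geq d_{m-1}$. Examples are plurality ($d_k=0$ for $k\geq2$, so $\Delta=1$) and Borda ($d_k=1$ for all $k$, so $\Delta=m-1$).

\begin{defn}
The \emph{loss} of an agent who receives his $k$th choice is $\sigma(1)-\sigma(k)$. We denote by $L_\algo$ the expected total loss under mechanism $\algo$ with truthful reports, and by $F_\algo$ the expected number of agents who miss their first choice.
\end{defn}

Thus $F_\algo\leq L_\algo$, with equality for plurality. For Borda, $1+L_\algo/n$ is the expected average rank. Unless otherwise stated, we assume that one of the following holds.
\begin{enumerate}[(A)]
\item The rule is plurality, and the popularities are arbitrary.
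\item The rule is convex, and preferences are IC.
\end{enumerate}
In both cases the capacities are arbitrary.

Let $N_j$ be the number of agents who rank $j$ first. We write $N=(N_j)$ and $\mathbf q=(q_j)$, and $e_j$ for the $j$th unit vector. Both Boston algorithms have
\begin{equation}
\label{eq:boston}
F_{\mathrm B}=E\sum_j (N_j-q_j)_+,
\end{equation}
and no mechanism does better.

\subsection{Menus and prices}

We first describe the options of a single agent.

\begin{defn}
A \emph{menu} $x$ assigns to each order a lottery over schools, subject to the following condition. There is a set function $\rho$, nonincreasing under inclusion, such that whenever $S$ is a top set of the order, the lottery falls outside $S$ with probability $\rho(S)$.
\end{defn}

For example, if $O$ is a nonempty set of schools, the rule $x_O$ that gives the agent his favourite in $O$ is a menu. Its function $\rho(S)$ is the indicator that $S\cap O=\emptyset$. The next observation is standard; compare \cite{Gib,MS}.

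\begin{lemma}
\label{lem:menu}
Under a strategyproof mechanism, an agent faces a menu once the reports of the others are fixed. Under a Bayesian strategyproof mechanism, he faces a menu after averaging over those reports.
\end{lemma}

\begin{proof}
Let $\rho(S)$ be the minimum, over his reports, of the probability of missing $S$. This is nonincreasing in $S$, and every order having $S$ as a top set attains the minimum.
\end{proof}

Offer a menu $x$ to an agent with a random order. Let $\ell(x)$ be his expected loss, and define the \emph{displacement} $D(x)\in\mathbb R^m$ by
$$D_j(x)=P(\text{he ranks $j$ first})-P(\text{he receives $j$}).$$

\begin{defn}
A price vector $w\in[0,\infty)^m$ is \emph{admissible} if $\ell(x)\geq\ip{w}{D(x)}$ for every menu $x$.
\end{defn}

Admissible vectors form a convex set. An admissible vector certifies that agents cannot be steered from expensive schools to cheap ones without a corresponding loss. The following lemma says that the nested menus used by SD do this steering as cheaply as possible.

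\begin{lemma}[Prices supporting a chain of menus]
\label{lem:prices}
Number the schools in any way, let $O_a=\{1,\ldots,a\}$, and fix $z\in\{1,\ldots,m\}$. There is an admissible $w\in[0,2\Delta]^m$ that vanishes on $O_z$ and satisfies
$$\ell(x_{O_u})=\ip{w}{D(x_{O_u})}\qquad\text{for all } u\geq z.$$
\end{lemma}

\begin{proof}
Put $P_a=p(O_a)$. For a nonempty proper set $S$ of schools, define
$$\lambda(S)=\frac{P(S\text{ is a top set})}{p(S^c)},\qquad g(S)=d_{|S|}\,p(S^c).$$
Let $x$ be a menu with function $\rho$. The agent loses $d_k$ for each $k$ such that he misses his top $k$ schools, so
\begin{equation}
\label{eq:loss}
\ell(x)=\sum_S\lambda(S)g(S)\rho(S).
\end{equation}
For $2\leq y\leq m$, let $\Sy_y$ be the family of sets whose least element is $y$.

\smallskip
\emph{Step 1: bounding the displacement.}
For $1\leq a<m$, let $U_a$ be the set of schools that the agent prefers to every member of $O_a$. A nonempty $S\subseteq O_a^c$ equals $U_a$ exactly when $S$ is a top set and the next school drawn lies in $O_a$. Hence
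\begin{equation}
\label{eq:run}
P(U_a=S)=P_a\lambda(S).
\end{equation}
The first choice lies outside $O_a$ if and only if $U_a\neq\emptyset$. Also $U_a$ is a top set disjoint from $O_a$, so the agent receives a school outside $O_a$ with probability at least $1-\rho(U_a)$. Therefore
\begin{equation}
\label{eq:disp}
\sum_{j>a}D_j(x)\;\leq\; E\big[\rho(U_a)\,1_{U_a\neq\emptyset}\big]\;=\;P_a\sum_{y>a}\sum_{S\in\Sy_y}\lambda(S)\rho(S).
\end{equation}
Equality holds for every menu $x_{O_u}$. Indeed, if its outcome lies outside $O_a$, then $u>a$ and the outcome is preferred to all of $O_a$, so it belongs to $U_a$.

Summing \eqref{eq:run} over $S$ gives $1-P_a=P_a\sum_{y>a}\lambda(\Sy_y)$, and thus
\begin{equation}
\label{eq:mass}
\lambda(\Sy_y)=\frac1{P_{y-1}}-\frac1{P_y}=\frac{p_y}{P_{y-1}P_y}.
\end{equation}

\smallskip
\emph{Step 2: bounding the loss.}
Let $\gamma_y$ be the $\lambda$-weighted average of $g$ over $\Sy_y$. We claim that $\gamma_2\leq\cdots\leq\gamma_m$, and that
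\begin{equation}
\label{eq:corr}
\sum_{S\in\Sy_y}\lambda(S)g(S)\rho(S)\;\geq\;\gamma_y\sum_{S\in\Sy_y}\lambda(S)\rho(S).
\end{equation}

In case (A), $g$ vanishes on $\Sy_y$ except at $\{y\}$, where $\lambda g=p_y$. By \eqref{eq:mass} we get $\gamma_y=P_{y-1}P_y$, which increases with $y$. Inequality \eqref{eq:corr} holds because $\rho(S)\leq\rho(\{y\})$ for $S\in\Sy_y$.

In case (B), $\lambda(S)=\lambda_k$ and $g(S)=g_k$ depend only on $k=|S|$. By convexity, $g_k=d_k(m-k)/m$ is nonincreasing. The average of $\rho$ over the $k$-element members of $\Sy_y$ is also nonincreasing in $k$, since a uniform $(k+1)$-element member can be obtained by adding a random school to a uniform $k$-element member. So \eqref{eq:corr} is Chebyshev's sum inequality.

Still in case (B), $\gamma_y$ is the average of $g_k$ with weights $\binom{m-y}{k-1}\lambda_k$. Passing from $y$ to $y+1$ multiplies the $k$th weight by $(m-y-k+1)/(m-y)$, which decreases in $k$. Chebyshev's inequality then gives $\gamma_{y+1}\geq\gamma_y$.

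\smallskip
\emph{Step 3: the prices.}
Let $c_y=0$ for $y\leq z$ and $c_y=\gamma_y$ for $y>z$. Define
$$\theta_a=\frac{c_{a+1}-c_a}{P_a}\geq0,\qquad w_j=\sum_{a<j}\theta_a.$$
Then $w$ is nondecreasing and vanishes on $O_z$, and $\sum_{a<y}\theta_aP_a=c_y$. By \eqref{eq:disp}, \eqref{eq:corr} and \eqref{eq:loss},
$$\ip{w}{D(x)}=\sum_a\theta_a\sum_{j>a}D_j(x)\;\leq\;\sum_{y\geq2}c_y\sum_{S\in\Sy_y}\lambda(S)\rho(S)\;\leq\;\ell(x).$$
For $x_{O_u}$, the function $\rho$ equals $1$ on sets with least element greater than $u$, and $0$ on all other nonempty sets. If $u\geq z$, both inequalities are therefore equalities.

It remains to bound $w_m$, and we may assume $z<m$. Equality at $u=z$ says that $\ip wp=\ell(x_{O_z})\leq\Delta$. Equality at $u=m-1$ says that
$$p_m=p_m\Big(w_m-\sum_{j<m}\frac{p_jw_j}{P_{m-1}}\Big).$$
Since $w_m$ is the largest price, the last sum is at most $\ip wp$. Hence $w_m\leq1+\Delta\leq2\Delta$.
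\end{proof}

\begin{defn}
Let $\W$ be the finite set of price vectors constructed in Lemma~\ref{lem:prices}, over all numberings of the schools and all $z$. Put
$$G(v)=\max_{w\in\W}\ip wv,\qquad \Gamma=E\,G(N-\mathbf q).$$
\end{defn}

The vector $N-\mathbf q$ is the excess demand for first choices. We shall see that $\Gamma$ approximates both the optimal strategyproof loss and the loss of SD.

\section{Strategyproof mechanisms}
\label{s:lower}

We would like to apply admissibility to every agent, at the prices that maximize $\ip{w}{N-\mathbf q}$. Those prices depend on the agent's own first choice, so this is not legitimate. We therefore smooth them until no single agent has much influence. The device of perturbing the argument before maximizing comes from online learning \cite{Han,KV}.

\begin{theorem}[Lower bound on the loss]
\label{thm:lower}
Every strategyproof mechanism $\algo$ satisfies
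$$\Gamma\leq L_\algo+4\Delta\sqrt{mL_\algo}.$$
Every Bayesian strategyproof mechanism $\algo$ satisfies $\Gamma\leq L_\algo+\Delta\sqrt{mn}$.
\end{theorem}

\begin{proof}
Fix an integer $s\geq1$. Let $\xi$ have independent coordinates, each uniform on $\{0,\ldots,s-1\}$. For each $v$, fix a maximizer $\hat w(v)\in\W$ in the definition of $G(v)$. For an integer vector $v$, put
$$w(v)=E_\xi\,\hat w(v+\xi-\mathbf q).$$
This vector is admissible, by convexity.

The laws of $\xi$ and $\xi+e_j$ are at total variation distance $1/s$, so
\begin{equation}
\label{eq:stable}
\|w(v+e_j)-w(v)\|_\infty\leq2\Delta/s.
\end{equation}
Prices lie in $[0,2\Delta]$ and $\xi\geq0$, so
$$\ip{\hat w(v+\xi-\mathbf q)}{v-\mathbf q}\;\geq\; G(v+\xi-\mathbf q)-2\Delta\|\xi\|_1\;\geq\; G(v-\mathbf q)-2\Delta\|\xi\|_1.$$
Averaging over $\xi$ gives
\begin{equation}
\label{eq:nearmax}
\ip{w(v)}{v-\mathbf q}\geq G(v-\mathbf q)-\Delta m(s-1).
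\end{equation}

Let $t_i$ be the first choice of agent $i$, and $L_i$ his expected loss. Write $w=w(N)$ and $w^i=w(N-e_{t_i})$. The vector $w^i$ is determined by the reports of the other agents. Given those reports, agent $i$ faces a menu, and his order has its original law. Hence
$$L_i\;\geq\;E\sum_jx_{ij}\,(w^i_{t_i}-w^i_j)\;\geq\;E\sum_jx_{ij}\,(w_{t_i}-w_j)-\frac{4\Delta}{s}\,E(1-x_{it_i}).$$
The second inequality uses \eqref{eq:stable} and the fact that the term $j=t_i$ vanishes. Note that $E(1-x_{it_i})\leq L_i$. Sum over $i$, and use $w\geq0$ and $\sum_ix_{ij}\leq q_j$, followed by \eqref{eq:nearmax}:
$$\Big(1+\frac{4\Delta}{s}\Big)L_\algo\;\geq\;E\ip{w}{N-\mathbf q}\;\geq\;\Gamma-\Delta m(s-1).$$
The choice $s=\max\big(1,\lceil2\sqrt{L_\algo/m}\,\rceil\big)$ proves the first claim.

For the second, apply admissibility of a fixed $w\in\W$ to each agent's averaged menu, and sum over agents. This gives $L_\algo\geq\ip w{np-\mathbf q}$, and so $L_\algo\geq G(np-\mathbf q)$. Finally,
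$$\Gamma-G(np-\mathbf q)\;\leq\;2\Delta\sum_jE(N_j-np_j)_+\;\leq\;\Delta\sum_j\sqrt{np_j}\;\leq\;\Delta\sqrt{mn}.\qedhere$$
\end{proof}

\section{Serial Dictatorship}
\label{s:SD}

SD needs no information about demand in advance. Nevertheless, the order in which it fills the schools selects a price vector at which all the menus it has offered are optimal.

\begin{theorem}[Upper bound on the loss]
\label{thm:upper}
We have $L_\SD\leq\Gamma+2\Delta\sqrt{2mF_\SD}$.
\end{theorem}

\begin{proof}
Let $O^i$ be the set of schools open at the turn of the $i$th agent. Let $t_i$ be his first choice and $\mu_i$ the school he takes. The set $O^i$ is determined by the earlier agents. Given their orders, his conditional expected loss is $\ell(x_{O^i})$, and $e_{t_i}-e_{\mu_i}$ has conditional mean $D(x_{O^i})$. Thus
$$M=\sum_{i=1}^n\big(e_{t_i}-e_{\mu_i}-D(x_{O^i})\big)$$
is a sum of martingale differences, and
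$$E\|M\|_2^2\leq\sum_iE\|e_{t_i}-e_{\mu_i}\|_2^2=2F_\SD.$$

Now fix a realization. Since $O^1\supseteq\cdots\supseteq O^n\neq\emptyset$, we can number the schools so that every $O^i$ is an initial segment. Lemma~\ref{lem:prices} supplies $w\in\W$ that vanishes on $O^n$ and has $\ell(x_{O^i})=\ip w{D(x_{O^i})}$ for all $i$. Every school with a positive price is full, so
$$\sum_i\ell(x_{O^i})=\ip w{N-\mathbf q}-\ip wM\leq G(N-\mathbf q)+2\Delta\sqrt m\,\|M\|_2.$$
Take expectations and apply the Cauchy--Schwarz inequality.
\end{proof}

For first choices there is also an exact formula. It comes from the classical embedding of urn problems in Poisson processes \cite{Hol}. Write
$$\delta_r=r\binom{2r}{r}4^{-r}\sim\sqrt{r/\pi}\qquad(r\to\infty).$$

\begin{lemma}[First choices under SD]
\label{lem:exact}
In a balanced market,
$$F_\SD=\sum_{j,k}p_jp_k\,E(T_k-T_j)_+,$$
where the $T_j$ are independent and $p_jT_j$ has the $\mathrm{Gamma}(q_j,1)$ distribution. Under IC with all capacities equal to $q$, this is $(m-1)\delta_q$.
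\end{lemma}

\begin{proof}
Give school $j$ an independent Poisson process of rate $p_j$, and let $T_j$ be the time of its $q_j$th point. Discard the later points of that process. Read all remaining points in time order as the choices of successive agents. When the open set is $O$, the next choice is $j$ with probability $p_j/p(O)$, just as in SD.

An agent facing $O$ misses his first choice with probability $\sum_{j\notin O}p_j$. So $F_\SD$ is the sum over $j$ of $p_j$ times the expected number of agents who find $j$ full. These agents correspond to the points of process $k$ in $(T_j,T_k]$, as $k$ varies. By optional stopping, process $k$ has $p_kE(T_k-T_j)_+$ such points in expectation.

For the last claim, let $X,X'$ be independent $\mathrm{Gamma}(q,1)$ variables. The ratio $B=X/(X+X')$ is $\mathrm{Beta}(q,q)$ and is independent of $X+X'$. Hence $E(X-X')_+=q\,E|2B-1|=\delta_q$.
\end{proof}

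\section{Welfare}
\label{s:welfare}

\subsection{Optimality and the comparison with Boston}

We now combine the two bounds.

\begin{theorem}[Optimality of Serial Dictatorship]
\label{thm:main}
Assume (A) or (B). For all $n$ and $m$ and all capacities, every strategyproof mechanism $\algo$ satisfies
$$L_\algo\;\geq\;L_\SD-7\Delta\sqrt{mL_\SD}.$$
Every Bayesian strategyproof mechanism $\algo$ satisfies $L_\algo\geq L_\SD-4\Delta\sqrt{mn}$.
\end{theorem}

\begin{proof}
We may assume $L_\algo\leq L_\SD$. Apply Theorems~\ref{thm:lower} and~\ref{thm:upper}, with $F_\SD\leq\min(L_\SD,n)$. The constants obtained are $4+2\sqrt2<7$ and $1+2\sqrt2<4$.
\end{proof}

Let $L^*$ denote the least expected loss of any strategyproof mechanism. The theorem shows that $L^*/L_\SD\to1$ whenever $L_\SD/(\Delta^2m)\to\infty$. For a fixed $\Delta$, this only requires the loss per school to be large.

\begin{corollary}[The price of strategyproofness]
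\label{cor:price}
Consider balanced markets.
\begin{enumerate}[(i)]
\item If every school has at least $q$ seats, then
$$L^*\geq(1-C\Delta q^{-1/4})L_\SD,$$
where $C$ is an absolute constant.
\item Take plurality and IC, with all capacities equal to $q$. As $q\to\infty$, uniformly in $m\geq2$,
$$L^*\sim(m-1)\sqrt{\frac q\pi}\qquad\text{and}\qquad\frac{L^*}{F_{\mathrm B}}\sim\sqrt{2\Big(1-\frac1m\Big)}.$$
\item Fix $m$ and $p$, and let $n\to\infty$ with $q_j/n\to\alpha_j$. The largest expected share of first choices under a strategyproof mechanism converges to
$$\sum_{j,k}\min(\alpha_jp_k,\;\alpha_kp_j).$$
The same holds for Bayesian strategyproof mechanisms. The share under Boston converges to $\sum_j\min(\alpha_j,p_j)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The $\mathrm{Gamma}(r,1)$ density is $O(r^{-1/2})$. So there is an absolute $c>0$ with $E|T_j-T_k|\geq c\sqrt{q_j}/p_j$ for $j\neq k$. By Lemma~\ref{lem:exact},
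$$L_\SD\geq F_\SD=\tfrac12\sum_{j\neq k}p_jp_kE|T_j-T_k|\geq\tfrac c2\sum_j(1-p_j)\sqrt{q_j}\geq\tfrac c2(m-1)\sqrt q.$$
Theorem~\ref{thm:main} now gives (i).

The first part of (ii) follows from (i) and Lemma~\ref{lem:exact}. Each $N_j$ is binomial with mean $q$ and variance $q(1-1/m)$. The central limit theorem and uniform integrability, applied to \eqref{eq:boston}, give $F_{\mathrm B}\sim m\sqrt{q(1-1/m)/(2\pi)}$.

In (iii), the error terms of Theorem~\ref{thm:main} are $O(\sqrt n)$. Also $T_j/n\to\alpha_j/p_j$ and $N_j/n\to p_j$ in $L^1$. Substitute these limits in Lemma~\ref{lem:exact} and in \eqref{eq:boston}.
\end{proof}

\begin{remark}
For plurality all prices are at most $2$, so $\Gamma\leq2F_{\mathrm B}$. By Theorem~\ref{thm:upper}, the ratio $L^*/F_{\mathrm B}$ is asymptotically at most $2$ whenever $F_\SD/m\to\infty$. The value $2$ is approached in part (iii) by taking $p=(\epsilon,1-2\epsilon,\epsilon)$ and $\alpha=(0,1-2\epsilon,2\epsilon)$, for which the limiting ratio is $2(1-\epsilon)$.
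\end{remark}

\begin{remark}
The two incentive notions agree to first order in (iii), but not in (ii). With identical schools, IC preferences and random tiebreaking, Boston is Bayesian strategyproof \cite{FN}. Its advantage in (ii) is thus the gain from weakening dominant-strategy incentives to Bayesian ones. For $m\geq3$ this gain has order $\sqrt{mn}$, so the second error term in Theorem~\ref{thm:main} has the right order.
\end{remark}

\subsection{Sharpness}
\label{ss:sharp}

SD is not exactly optimal, and the first error term also has the right order.

\begin{theorem}[The error term is needed]
\label{thm:sharp}
There is $c>0$ such that the following holds for all $m\geq3$ and all sufficiently large $q$. In some IC market with $m$ schools, each having at least $q$ seats, a strategyproof mechanism $\algo$ satisfies $F_\algo\leq F_\SD-c\sqrt{mF_\SD}$.
\end{theorem}

\begin{proof}
Let $n=4mq$. Give school $m$ capacity $n$, and each other school capacity $q$. The mechanism $\algo$ runs SD as if the small schools had $2q$ seats. Each agent then receives the school he chose with probability $1/2$, and school $m$ with probability $1/2$. The resulting matrix respects the true capacities. The mechanism is strategyproof, being an average of SD and a constant rule.

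Let $\Lambda(r)$ be the value of $F_\SD$ when the small schools have $r$ seats, so that $\Lambda(0)=n(m-1)/m$. Then $F_\SD=\Lambda(q)$ and $F_\algo=\frac12(\Lambda(2q)+\Lambda(0))$.

To compute $\Lambda(r)$, imagine an unlimited queue of agents and unlimited room at school $m$. Let $A$ be the number of agents who find a given small school $j$ open. The Poisson construction of Lemma~\ref{lem:exact}, with $T_m=\infty$, gives
$$EA=\frac1m\sum_kE\min(T_j,T_k)=mr-(m-2)\delta_r.$$
Suppose $r\leq2q$. If $A>n$, then fewer than $2q$ of the first $n$ agents rank $j$ first. By Chernoff's bound this has probability at most $e^{-q/2}$. The further wait until $j$ fills has conditional mean at most $mr$. So $\epsilon_r=E(A-n)_+$ lies in $[0,2mqe^{-q/2}]$, and
$$\Lambda(r)=\frac{m-1}{m}\big(n-E\min(A,n)\big)=\frac{m-1}m\big(n-mr+(m-2)\delta_r+\epsilon_r\big).$$
It follows that
$$F_\SD-F_\algo\geq\frac{m-1}m\Big((m-2)\big(\delta_q-\tfrac12\delta_{2q}\big)-mqe^{-q/2}\Big).$$
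Now $\delta_q-\frac12\delta_{2q}\sim(1-2^{-1/2})\sqrt{q/\pi}$, so the right side is at least a constant times $m\sqrt q$ for large $q$. Finally, $\sqrt{mF_\SD}\leq\sqrt{mn}=2m\sqrt q$.
\end{proof}

\begin{remark}
Convexity cannot be dropped from (B). Take three schools with capacities $n/2$, $n/4$ and $n/4$, IC preferences, and $2$-approval utilities, so that an agent loses only if he receives his last choice. Under SD, both small schools fill after about $3n/4$ turns. The expected number of last choices is therefore asymptotic to $n/12$.

Instead, divide the agents into two fixed halves. Give each half one small school and $n/4$ seats of the large school, and run SD separately in each half. This is strategyproof. In expectation all but $O(\sqrt n)$ agents find two schools open, and so avoid their last choice.
\end{remark}

\section{Small schools and housing allocation}
\label{s:small}

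We now fix the capacity $q$ and let $m\to\infty$, with $n=mq$ and IC preferences. The numbers $N_j$ are then asymptotically Poisson. Put
$$\pi_a=e^{-q}q^a/a!,\qquad \Pi_a=\pi_0+\cdots+\pi_a.$$
The limiting fraction of agents who miss their first choice is $\pi_q$ under Boston, by \eqref{eq:boston}. Under SD it is $\delta_q/q$, by Lemma~\ref{lem:exact}.

Here we can let the price of a school depend only on its own $N_j$, and account for an agent's influence on the prices exactly.

\begin{theorem}[Fixed capacity]
\label{thm:fixed}
Let $(\theta_a)_{a\geq0}$ be nonnegative and summable. Define
$$\kappa_0=\theta_0,\qquad\kappa_a=\theta_a+\frac{\sum_{b<a}\theta_b\Pi_b}{\Pi_{a-1}\Pi_a}\quad(a\geq1).$$
For any sequence of strategyproof mechanisms, the expected share $\phi_m$ of first choices satisfies
$$\limsup_{m\to\infty}\phi_m\;\leq\;\sum_a\theta_a(1-\Pi_a)+\sum_a\pi_a(1-\kappa_a)_+.$$
\end{theorem}

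\begin{proof}
Give school $j$ the price $w_j=\sum_{a<N_j}\theta_a$. By feasibility, the average price of the school received by an agent is at most $m^{-1}\sum_jw_j$. The expectation of this quantity converges to $\sum_a\theta_a(1-\Pi_a)$.

Fix an agent and condition on the other reports, so that he faces a menu with some function $\rho$. Say that a school has \emph{class} $a$ if exactly $a$ other agents rank it first. Let $\hat\pi_a$ be the fraction of schools in class $a$, and let $f_a$ be the average of $1-\rho(\{j\})$ over that class. Define $\hat\Pi_a$ and $\hat\kappa_a$ from $\hat\pi$ in the same way as $\Pi_a$ and $\kappa_a$. If $\hat\pi_0=0$, put $\hat\kappa_a=0$ instead. The agent receives his first choice with conditional probability $\sum_a\hat\pi_af_a$.

We claim that the school he receives has conditional expected price at least $\sum_a\hat\pi_af_a\hat\kappa_a$. Assume $\hat\pi_0>0$, as the other case is trivial. The price is the sum of $\theta_b$ over all $b$ less than the class of that school, plus an extra $\theta_a$ if the school is his first choice and has class $a$. The extra term has mean $\sum_a\hat\pi_af_a\theta_a$.

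For the other terms, fix $b$. Let $U$ be the set of schools that he prefers to every school of class at most $b$. For $a>b$, the lowest class in $U$ is $a$ exactly when two events occur:
\begin{itemize}
\item his favourite among classes at most $a$ has class $a$;
\item his favourite among classes at most $a-1$ has class at most $b$.
\end{itemize}
These events are independent, with probabilities $\hat\pi_a/\hat\Pi_a$ and $\hat\Pi_b/\hat\Pi_{a-1}$. Given both, his favourite $j$ in class $a$ is uniform in that class and lies in $U$. He receives a school in the top set $U$ with probability $1-\rho(U)\geq1-\rho(\{j\})$. So the class of his school exceeds $b$ with probability at least
$$\sum_{a>b}\frac{\hat\Pi_b\,\hat\pi_af_a}{\hat\Pi_{a-1}\hat\Pi_a}.$$
Multiplying by $\theta_b$ and summing over $b$ proves the claim.

Since $0\leq f_a\leq1$, his probability of a first choice is at most his expected price plus $E\sum_a\hat\pi_a(1-\hat\kappa_a)_+$. The law of $\hat\pi$ is the same for every agent, and $\|\hat\pi-\pi\|_1\to0$ in probability. So the last expectation converges to $\sum_a\pi_a(1-\kappa_a)_+$. Average over the agents.
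\end{proof}

\begin{corollary}
\label{cor:fixed}
For any sequence of strategyproof mechanisms,
$$\liminf_{m\to\infty}\,(1-\phi_m)\;\geq\;\frac{\sum_a\pi_a(\pi_a+\pi_{a+1})}{1+2\pi_q}.$$
In housing allocation, $\limsup_m\phi_m<0.615<1-e^{-1}$.
\end{corollary}

\begin{proof}
Take $\theta_a=t(\pi_a+\pi_{a+1})$ with $t=1/(1+2\pi_q)$. The sum defining $\kappa_a$ telescopes, giving $\kappa_a=\theta_a+t$ for $a\geq1$. Every $\kappa_a$ is at most $1$, because $\pi_q$ is the largest Poisson probability. Also $\sum_a\theta_a(1-\Pi_a)=t(1-\pi_0)$. The bound of Theorem~\ref{thm:fixed} thus reduces to $1-\sum_a\pi_a\theta_a$.

For $q=1$, take $(\theta_0,\theta_1,\theta_2,\theta_3)=(2/e,\,0,\,0.6,\,0.2)$, and $\theta_a=0$ for $a\geq4$. Here
$$(\Pi_0,\Pi_1,\Pi_2,\Pi_3)=e^{-1}\big(1,\,2,\,\tfrac52,\,\tfrac83\big).$$
We find $\kappa_1=\kappa_2=1$ and $\kappa_3>1.1$. For $a\geq4$ we have $\kappa_a\geq\sum_b\theta_b\Pi_b>1.01$. The bound is therefore
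$$\frac2e\Big(1-\frac1e\Big)+0.6\Big(1-\frac5{2e}\Big)+0.2\Big(1-\frac8{3e}\Big)+\frac1e\Big(1-\frac2e\Big)<0.6143.\qedhere$$
\end{proof}

Table~\ref{t:fixed} shows that these bounds are informative at realistic sizes. With $100$ seats per school, no strategyproof mechanism can close much more than a quarter of the gap between SD and Boston.

\begin{table}[hbtp]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
seats per school & $1$ & $10$ & $25$ & $100$\\
\hline
Boston & $0.368$ & $0.125$ & $0.080$ & $0.0399$\\
any strategyproof mechanism, at least & $0.385$ & $0.141$ & $0.097$ & $0.0522$\\
Serial Dictatorship & $0.500$ & $0.176$ & $0.112$ & $0.0563$\\
\hline
\end{tabular}
\vspace{10pt}
\caption{Fraction of agents who miss their first choice, as $m\to\infty$ in balanced IC markets.}
\label{t:fixed}
\end{table}

\section{Conclusion}
\label{s:conclude}

SD has the lowest welfare of the three algorithms compared in \cite{PW}. For large schools, our results attribute its shortfall to strategyproofness itself. Within our model, a designer who insists on dominant-strategy incentives and has a convex objective gains almost nothing by replacing the single lottery. The order bias of SD is no obstacle, since a random order removes it without changing expected welfare.

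The closest average-case results concern tiebreaking in Deferred Acceptance. Abdulkadiro\u glu, Pathak and Roth \cite{APR} observed in data that a single lottery yields more first choices than separate lotteries at each school. Theoretical comparisons were given by Ashlagi and Nikzad \cite{AN}, Arnosti \cite{Arn}, and Allman, Ashlagi and Nikzad \cite{AAN}. Theorem~\ref{thm:main} enlarges the class of competitors to all strategyproof mechanisms, at the cost of an error term that cannot be avoided.

A second line of work characterizes mechanisms by axioms. Bade \cite{Bade} showed that symmetrizing an efficient, strategyproof, nonbossy housing mechanism always yields SD with a random order. Liu and Pycia \cite{LP} proved a large-market equivalence under efficiency, symmetry and regularity assumptions. Ashlagi and Shi \cite{AShi} showed that with a continuum of agents, incentive compatibility and efficiency lead to lotteries with cutoffs, which are nested menus of the kind in Lemma~\ref{lem:prices}. We assume no efficiency, and we retain the fluctuations that a continuum model discards. Strategyproof improvements on SD with a random order are studied in \cite{Erd,Corr}. In our setting, Theorem~\ref{thm:main} limits the expected size of any such improvement.

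Other work measures the cost of incentives differently. Filos-Ratsikas, Frederiksen and Zhang \cite{FFZ} proved that SD with a random order is optimal among truthful mechanisms in the worst case, up to a constant factor. Nikzad \cite{Nik} and Ortega and Klein \cite{OK} compared the standard strategyproof mechanisms with the rank-minimizing assignment. Ortega \cite{Ort} showed that for bounded capacities, Boston and Deferred Acceptance have the same leading-order average rank.

Our results have three main limitations. First, we have not determined the optimum for housing allocation, where the best strategyproof share of first choices is only located between $0.5$ and $0.615$. Prices that also depend on second and later choices may improve the upper bound.

Second, rules other than plurality are treated only for equal popularities. The obstacle is Step 2 of Lemma~\ref{lem:prices}, as the numbers $\gamma_y$ need not be monotone in general. Sections~\ref{s:lower} and~\ref{s:SD} would give the same kind of result for any iid preference model and scoring rule for which that lemma holds.

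Third, all figures for Boston assume sincere reports. Our bounds do not cover equilibria of Boston in which agents misreport according to the intensity of their preferences.

\end{document}
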